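\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\wa}{\widehat{a}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Recurrence and rigidity of power-bounded multipliers.\\
A proof by the arcsine series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltr\'an-Meneu, Galindo and Jord\'a have shown that the Gelfand transform
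of a power-bounded multiplier on a semisimple, self-adjoint, Tauberian
commutative Banach algebra decides whether the multiplier is recurrent,
rigid or uniformly rigid. Their proof relies on a lemma of K\"orner about
Dirichlet sets and the Wiener algebra. We give a short proof of the full
theorem that uses no harmonic analysis. It rests on one identity, built from
the Taylor series of the arcsine and the exponential, which also gives an
explicit bound for $\|T^na-a\|$. As a complement, we show that the statements
on rigidity and uniform rigidity hold without self-adjointness.
\end{abstract}

\section{Introduction}

Recurrence, a notion that goes back to Poincar\'e and Birkhoff, was
investigated systematically for linear operators by Costakis, Manoussos and
Parissis \cite{CMP}. Let $T$ be a bounded operator on a Banach space. A vector
$x$ is \emph{recurrent} for $T$ when $T^{n_k}x\to x$ for some strictly
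increasing sequence $(n_k)_k$ of positive integers, and $T$ is
\emph{recurrent} when such vectors are dense. (By
\cite[Proposition~2.1]{CMP}, this agrees with the definition in terms of open
sets.) If one sequence $(n_k)_k$ serves for all vectors, $T$ is \emph{rigid}
along that sequence. If moreover $\|T^{n_k}-I\|\to0$, it is \emph{uniformly
rigid} along it.

Beltr\'an-Meneu, Galindo and Jord\'a \cite{BGJ} recently studied these
properties for multipliers of commutative Banach algebras. The purpose of this
note is to simplify the proof of their main theorem, which we now state. The
terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorema}[{\cite[Theorem A]{BGJ}}]
Let $T$ be a power-bounded multiplier of a semisimple, self-adjoint,
commutative Banach algebra $\mA$ with spectrum $\Delta$. Write $M_{\wT}$ for
the operator $f\mapsto\wT f$ on $C_0(\Delta)$.
\begin{enumerate}
\item Suppose that $|\wT|=1$ on $\Delta$. Then every $a\in\mA$ for which
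$\wT(\supp\wa)$ is a Dirichlet set is recurrent for $T$.
\item Suppose that $\mA$ is Tauberian. Then each of the properties of
recurrence, rigidity and uniform rigidity holds for $T$ exactly when it holds
for $M_{\wT}$.
\item Suppose that $\mA$ is Tauberian and that $\Delta$ is $\sigma$-compact.
Then recurrence and rigidity of $T$ are equivalent.
\end{enumerate}
\end{theorema}

The difficulty is to turn smallness of the function $\wT^n-1$ into smallness
of $T^na-a$ in the norm of $\mA$. In \cite{BGJ} this is done by quoting a lemma
of K\"orner (see \cite[Lemma~4.3]{BGJ}), which extends $z^{n_k}-1$ from a
Dirichlet set to a function of small norm in the Wiener algebra $A(\T)$, and by
applying an $A(\T)$-functional calculus to $T$. The proof there also includes a
separate study of multiplication operators on spaces $C_0(\Omega)$, to which
$T$ is related through the Stone--Weierstrass theorem.

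None of these steps is needed here. If $\wT$ is unimodular and
$|\wT^n-1|\leq1/m$ on $\supp\wa$, then
\begin{equation}\label{eq:formula}
T^na=\exp\left(\frac{i}{m}\arcsin\frac{T^{nm}-T^{-nm}}{2i}\right)a ,
\end{equation}
because at each point where $\wa\neq0$ this only says that
$\arcsin(\sin m\theta)=m\theta$ for $|m\theta|\leq\pi/2$. The arcsine in
\eqref{eq:formula} is bounded independently of $n$ and $m$, so the factor $1/m$
gives $\|T^na-a\|=O(1/m)\|a\|$. This estimate characterizes the three
properties in terms of $\wT$. Since $C_0(\Delta)$ is itself one of the algebras
covered, assertion~2 then follows without further work. Apart from basic
Gelfand theory, the only tools are the closed graph theorem and two Taylor
series.

The idea of estimating norms by means of the positive coefficients of the
arcsine is classical. Bonsall and Crabb \cite{BC} used it for Sinclair's
theorem on Hermitian elements, and Allan and Ransford \cite{AR} for Gelfand's
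theorem on doubly power-bounded elements with spectrum $\{1\}$; see also
\cite{KMOT}. Lemma~\ref{lem:arcsin} adapts their device, and the resulting
estimate belongs to the well-known family of Bernstein-type inequalities (cf.\
\cite[Remark~2.5]{BK}). The arguments just cited assume knowledge of the whole
spectrum. Our observation is that semisimplicity lets one check
\eqref{eq:formula} point by point, so that it localizes to $\supp\wa$ with no
cut-off functions and no spectral synthesis. Lemma~\ref{lem:inverse}, the
characterizing conditions, and the density and diagonal arguments are
essentially those of \cite{BGJ}; we prove them in full.

Theorem~A is proved in Section~\ref{sec:main}. Section~\ref{sec:beyond}, which
that proof does not use, removes self-adjointness from most of the statement.
The further results of \cite{BGJ} that are specific to Fourier algebras are not
considered here.

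\section{Preliminaries}\label{sec:prelim}

\subsection{Dirichlet sets}

Throughout, $(n_k)_k$ denotes a strictly increasing sequence in
$\N=\{1,2,\dots\}$. A subset $E$ of the unit circle $\T$ is a \emph{Dirichlet
set} if $z^{n_k}\to1$ uniformly on $E$ for some $(n_k)_k$. Note that a complex
number $z$ with $z^{n_k}\to1$ necessarily lies in $\T$.

\subsection{Multipliers of commutative Banach algebras}

From now on $\mA$ is a commutative complex Banach algebra, $\Delta$ is its
locally compact space of characters, and $\wa\in C_0(\Delta)$ is the Gelfand
transform of $a\in\mA$, so that $\|\wa\|_\infty\leq\|a\|$. We always assume
that $\mA$ is \emph{semisimple}, that is, $\wa$ determines $a$. The algebra is
\emph{Tauberian} if the elements with compactly supported transform are dense.
It is \emph{self-adjoint} if each $a\in\mA$ has a conjugate
$\overline a\in\mA$, whose transform is the complex conjugate of $\wa$.

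A \emph{multiplier} is a linear map $T\colon\mA\to\mA$ with $T(ab)=aT(b)$ for
all $a,b\in\mA$. We use the following standard facts \cite[Chapter~1]{Lar}. The
multipliers form a closed unital algebra $M(\mA)$ of bounded operators on
$\mA$. Each $T\in M(\mA)$ has a bounded continuous transform $\wT$ on $\Delta$,
defined by $\widehat{Ta}=\wT\,\wa$, and $T\mapsto\wT(\chi)$ is a character of
$M(\mA)$ for every $\chi\in\Delta$. In particular,
\begin{equation}\label{eq:easy}
|\wT^n-1|\,|\wa|\leq\|T^na-a\|
\qquad\text{and}\qquad
|\wT^n-1|\leq\|T^n-I\|\qquad\text{on }\Delta .
\end{equation}
We call $T$ \emph{power bounded} if $\sup_{j\geq0}\|T^j\|<\infty$.

\begin{lemma}\label{lem:inverse}
Let $\mA$ be self-adjoint and let $T\in M(\mA)$ be power bounded, with
$|\wT|=1$. Then $T$ is invertible in $M(\mA)$ and
$L:=\sup_{j\in\Z}\|T^j\|$ is finite.
\end{lemma}

\begin{proof}
Conjugation is real-linear, and its graph is closed because the characters are
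continuous and separate the points of $\mA$. Hence
$\|\overline a\|\leq c\|a\|$ for some constant $c$. The transform of
$Sa:=\overline{T\overline a}$ is $\wa/\wT$. By semisimplicity, $S$ is a
multiplier and $S=T^{-1}$. Finally, $S^ja=\overline{T^j\overline a}$ gives
$\|T^{-j}\|\leq c^2\|T^j\|$ for $j\geq0$.
\end{proof}

\section{Multipliers on self-adjoint algebras}\label{sec:main}

We begin with the computation behind \eqref{eq:formula}. Recall that
\[
\arcsin x=\sum_{k\geq0}c_kx^{2k+1},\qquad
c_k=\frac{1}{4^k(2k+1)}\binom{2k}{k}>0 ,
\]
for $|x|<1$. Letting $x\uparrow1$ shows that $\sum_kc_k=\pi/2$, so the
expansion holds on all of $[-1,1]$.

\begin{lemma}\label{lem:arcsin}
Let $u$ be an invertible element of a unital Banach algebra $\mB$, with
$\|u\|\leq1$ and $\|u^{-1}\|\leq1$, and let $m\in\N$. There is $w\in\mB$ with
$\|w\|\leq4/m$ such that $\varphi(w)=\varphi(u)-1$ for every character
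$\varphi$ of $\mB$ that satisfies $|\varphi(u)-1|\leq1/m$.
\end{lemma}

\begin{proof}
Put
\[
v=\frac{u^m-u^{-m}}{2i},\qquad h=\frac1m\sum_{k\geq0}c_kv^{2k+1},\qquad
w=e^{ih}-1 .
\]
Then $\|v\|\leq1$, hence $\|h\|\leq\pi/(2m)$, and by convexity
\[
\|w\|\leq e^{\pi/(2m)}-1\leq\frac{e^{\pi/2}-1}{m}\leq\frac4m .
\]
Let $\varphi$ be as in the statement. Since $|\varphi(u)^{\pm1}|\leq1$, we can
write $\varphi(u)=e^{i\theta}$ with $|\theta|\leq\pi$, and then
$|\theta|\leq\frac\pi2|e^{i\theta}-1|\leq\pi/(2m)$. Therefore
$\varphi(h)=\frac1m\arcsin(\sin m\theta)=\theta$, and
$\varphi(w)=e^{i\theta}-1$.
\end{proof}

For the rest of this section, \emph{$\mA$ is self-adjoint and $T\in M(\mA)$ is
power bounded}.

\begin{proposition}\label{prop:estimate}
Suppose that $|\wT|=1$, and let $L$ be as in Lemma~\ref{lem:inverse}. If
$a\in\mA$ and $n,m\in\N$ satisfy $|\wT^n-1|\leq1/m$ on $\supp\wa$, then
\[
\|T^na-a\|\leq\frac{4L}{m}\,\|a\| .
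\]
\end{proposition}

\begin{proof}
The norm $\|b\|'=\sup_{j\in\Z}\|T^jb\|$ on $\mA$ satisfies
$\|b\|\leq\|b\|'\leq L\|b\|$ and makes $T$ and $T^{-1}$ isometries. Give
$M(\mA)$ the corresponding operator norm, and let $W\in M(\mA)$ be the element
that Lemma~\ref{lem:arcsin} provides for $u=T^n$. Then $\widehat W=\wT^n-1$ on
$\supp\wa$. Thus $Wa$ and $T^na-a$ have the same transform, so they are equal,
and
\[
\|T^na-a\|\leq\|Wa\|'\leq\frac4m\,\|a\|'\leq\frac{4L}{m}\,\|a\| .\qedhere
\]
\end{proof}

As $m$ is arbitrary, we obtain the following.

\begin{corollary}\label{cor:local}
Suppose that $|\wT|=1$ and that $\wT^{n_k}\to1$ uniformly on a set
$C\subseteq\Delta$. Then $T^{n_k}a\to a$ for all $a\in\mA$ with
$\supp\wa\subseteq C$, uniformly for $\|a\|\leq1$.
\end{corollary}

\subsection{Recurrence}

\begin{theorem}\label{thm:rec}
Let $\mA$ be Tauberian. Then $T$ is recurrent if and only if $\wT(K)$ is a
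Dirichlet subset of $\T$ for every compact $K\subseteq\Delta$.
\end{theorem}

\begin{proof}
If the condition holds, then $|\wT|=1$, and by Corollary~\ref{cor:local} every
element with compactly supported transform is recurrent. These elements are
dense.

Conversely, let $T$ be recurrent and let $K$ be compact. The set $U$ of those
$a\in\mA$ for which $\wa$ has no zero in $K$ is open. It is nonempty, for by
compactness there are $a_1,\dots,a_r$ whose transforms have no common zero in
$K$, and then $\sum_ja_j\overline{a_j}\in U$. So $U$ contains a recurrent
vector $a$, say $T^{n_k}a\to a$. By \eqref{eq:easy}, $\wT^{n_k}\to1$ uniformly
on $K$.
\end{proof}

\subsection{Rigidity and uniform rigidity}

\begin{theorem}\label{thm:rig}
Fix a sequence $(n_k)_k$.
\begin{enumerate}
\item[(i)] Let $\mA$ be Tauberian. Then $T$ is rigid along $(n_k)_k$ if and
only if $\wT^{n_k}\to1$ uniformly on compact subsets of $\Delta$.
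\item[(ii)] $T$ is uniformly rigid along $(n_k)_k$ if and only if
$\wT^{n_k}\to1$ uniformly on $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are necessary by \eqref{eq:easy}; for (i), note that each point
of $\Delta$ has a neighbourhood on which some $|\wa|$ is bounded away from
zero.

Conversely, either condition forces $|\wT|=1$. In (i),
Corollary~\ref{cor:local} gives $T^{n_k}a\to a$ whenever $\supp\wa$ is compact.
Such $a$ are dense and $T$ is power bounded, so the convergence extends to all
of $\mA$. In (ii), apply Corollary~\ref{cor:local} with $C=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assertion 1 is Corollary~\ref{cor:local} with $C=\supp\wa$.

For assertion 2, observe that $C_0(\Delta)$ is a semisimple, self-adjoint,
Tauberian algebra with spectrum $\Delta$. The operator $M_{\wT}$ is a
multiplier of it with transform $\wT$, and is power bounded because
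$\|\wT^j\|_\infty\leq\|T^j\|$. Theorems~\ref{thm:rec} and~\ref{thm:rig}
therefore apply to both $T$ and $M_{\wT}$, and their conditions involve only
$\wT$.

For assertion 3, rigidity trivially implies recurrence. Let $T$ be recurrent,
and take compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover
$\Delta$. By Theorem~\ref{thm:rec} we can choose $n_1<n_2<\cdots$ with
$|\wT^{n_k}-1|\leq1/k$ on $K_k$. Every compact set lies in some $K_k$, so $T$
is rigid by Theorem~\ref{thm:rig}(i).
\end{proof}

\section{Beyond self-adjointness}\label{sec:beyond}

Self-adjointness entered Proposition~\ref{prop:estimate} only to control the
negative powers of $T$. It is noted in \cite[Remark~4.14]{BGJ} that one may
instead assume that $T^{-1}$ exists and is power bounded, together with a
normality condition on $\mA$. We show that on a Dirichlet set the negative
powers can be avoided altogether. The proof amounts to showing that, on such a
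set, absolutely convergent Fourier series can be replaced by absolutely
convergent Taylor series. Sets with this property are a classical subject (see
\cite{KK}). We recall the case of Dirichlet sets as being due to Drury, and
claim no novelty for it.

\begin{proposition}\label{prop:onesided}
Let $\mA$ be semisimple, not necessarily self-adjoint, and let $T\in M(\mA)$
satisfy $P:=\sup_{j\geq0}\|T^j\|<\infty$. Let $a\in\mA$ be such that
$E=\wT(\supp\wa)$ is a Dirichlet subset of $\T$. If $n,m\in\N$ and
$|z^n-1|\leq1/m$ on $E$, then $\|T^na-a\|\leq(8P/m)\|a\|$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:arcsin} in the algebra $A(\T)$ of functions
$\sum_{j\in\Z}d_jz^j$ on $\T$ with finite norm $\sum_j|d_j|$, using point
evaluations as characters. With $u=z^n$, it gives $w\in A(\T)$ with
$\|w\|\leq4/m$ and $w=z^n-1$ on $E$. Next, for each $j\in\Z$ choose an integer
$N_j>|j|$ with $|z^{N_j}-1|\leq1/8$ on $E$. The lemma gives $w_j\in A(\T)$ with
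$\|w_j\|\leq1/2$ and $w_j=z^{N_j}-1$ on $E$. The formulas
\[
Q(z^j)=z^{j+N_j},\qquad R(z^j)=-z^jw_j\qquad(j\in\Z)
\]
define linear operators on $A(\T)$ with $\|Q\|\leq1$ and $\|R\|\leq1/2$, and
$f-Rf=Qf$ on $E$ for every $f\in A(\T)$.

Take $f=(I-R)^{-1}w$, so that $\|f\|\leq8/m$. Then $Qf=\sum_{j\geq1}d_jz^j$
contains only positive powers, $\sum_j|d_j|\leq8/m$, and $Qf=w=z^n-1$ on $E$.
Comparing Gelfand transforms, we get $T^na-a=\sum_{j\geq1}d_jT^ja$, and the
estimate follows.
\end{proof}

Consequently, Corollary~\ref{cor:local} holds for power-bounded multipliers of
any semisimple commutative Banach algebra. So do Theorem~\ref{thm:rig} and the
sufficiency part of Theorem~\ref{thm:rec}, whose proofs use self-adjointness
only through that corollary. Thus Theorem~A remains true without
self-adjointness, except possibly for the two implications that start from the
recurrence of $T$. We do not know whether the hypothesis can be dropped from
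those as well.

\end{document}
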